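# Desingularized fiber products of arbitrary elliptic surfaces with vanishing third Betti number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schoen classified the desingularized fiber products of semi-stable elliptic surfaces with $h^3=0$ and found that they occur in 13 characteristics. We remove the hypothesis on the singular fibers. Apart from pairs of surfaces which lift up to isogeny to characteristic zero, examples exist in exactly 63 characteristics. They are classified in characteristic at least 5, and they have moduli in characteristics 2 and 3.

**Contents**

1. Introduction
2. Notations
3. The third Betti number of an arbitrary desingularized fiber product
4. Irregular components of the singular fibers
5. Elliptic surfaces over $\mathbb P^1$ with at most four essential fibers
6. Existence and non-existence of liftings
7. Classification of sporadic pairs
8. The Hodge number $h^{3,0}$
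9. Characteristics two and three
10. Proof of Theorem 1.1
11. Fiber products of rational elliptic surfaces

## 1. Introduction

Let $\pi:Y\to X$ and $\pi':Y'\to X$ be relatively minimal elliptic surfaces with section over an algebraically closed field $k$ of characteristic $p\ge 0$. The singular fibers are arbitrary, and the surfaces may be isotrivial. A *desingularized fiber product* is a smooth projective threefold $W$ with a morphism to $\bar W=Y\times_XY'$ which is an isomorphism over the generic point of $X$. Call the pair $(\pi,\pi')$ *null* if some such $W$ has $h^3(W,\mathbb Q_l)=0$. This forces $X\simeq\mathbb P^1$.

For non-isotrivial semi-stable surfaces, Schoen [Sch, Theorem 1.1] proved that null pairs exist exactly when
$$p\in\{2,3,5,7,11,17,29,31,41,73,251,919,9001\}.$$
Once additive fibers are allowed, null pairs also exist in characteristic zero. The Legendre family paired with itself is an example. Reducing it and pulling one factor back by Frobenius gives a threefold with $h^3=0$ and $h^{3,0}=(p-1)/2$ for every $p\geq5$. Examples of this origin must be set aside before the characteristic can be bounded.

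Suppose $p>0$. We call a pair over $\mathbb P^1_k$ *liftable* if there are

- a complete discrete valuation ring $R$ of characteristic zero with residue field $k$,
- a finite union $\mathcal S$ of disjoint sections of $\mathbb P^1_R$, and
- two elliptic curves over $\mathbb P^1_R-\mathcal S$ whose restrictions to the generic point of $\mathbb P^1_k$ are isogenous to the generic fibers of $\pi$ and $\pi'$.

A null pair which is not liftable is *sporadic*. All of Schoen's pairs are sporadic, since a lifting would be a semi-stable null pair in characteristic zero.

Let $\mathcal P$ be the set of 63 primes consisting of all primes below 100 except 53 and 83, together with

> 107, 109, 113, 127, 131, 137, 139, 151, 179, 199, 229, 251, 281, 337, 373, 431, 503, 509, 619, 631, 709, 757, 761, 919, 1019, 1061, 1163, 1187, 2287, 2347, 2671, 2953, 4001, 4993, 5791, 6481, 6529, 8521, 9001, 521201.

**Theorem 1.1.**

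*(i) Sporadic pairs exist over $k$ if and only if $p\in\mathcal P$.*

*(ii) For $p\ge5$ they are the pairs obtained from Table 7.1 by Frobenius pullbacks and by quadratic twists for which the local monodromy traces of the two factors agree. After a simultaneous quadratic twist, each has exactly four singular fibers and is defined over $\mathbb F_{p^2}$.*

*(iii) If $p\ne2,3$, every null pair has*
$$h^{3,0}(W)=\max\Big\{0,\ \frac{\deg J+\deg J'}{12}-1+\sum_{s\in X}\langle\alpha_s+\alpha'_s\rangle\Big\}.$$
*Here $J,J'$ are the $J$-invariants, $\alpha_s,\alpha'_s$ are given in §2, and $\langle\ \rangle$ is the fractional part.*

*(iv) For $p\ge5$ there are only finitely many sporadic pairs with given $h^{3,0}$, up to isomorphism and simultaneous quadratic twist. For $p=2$ and $p=3$ there is a one-parameter family of sporadic pairs with $h^{3,0}=1$.*

Section 3 computes $h^3$ for every desingularized fiber product in every characteristic. For $p\ne2,3$, §4 turns this into a necessary and sufficient condition for a pair to be null, in terms of Kodaira types and one monodromy invariant (Theorem 4.2). The surfaces which can occur are found in §5. Section 6 shows that a pair is sporadic precisely when two distinct cross ratios from a finite list in characteristic zero become congruent modulo $p$. These congruences are listed in §7. Sections 8 and 9 supply (iii) and the families in (iv). In characteristics 2 and 3 we have the criterion of Corollary 3.2, but we do not enumerate its solutions.

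Schoen's examples were found independently by Cynk and van Straten [CvS]. The closest later work is that of Cynk and Schütt [CS]. They applied congruences of cross ratios to Herfurtner's surfaces [He] with a fiber of type II or III. They obtained non-liftable Calabi–Yau algebraic spaces for all primes of $\mathcal P$ below 100 and for many larger ones, including 521201. We claim no priority for individual primes. What is new here is the criterion and the proof that the list is complete. Crepant resolutions of fiber products with non-reduced fibers are studied in [BC]. The existence of projective Calabi–Yau threefolds with $h^3=0$ is a different question, for which see [BCCO].

## 2. Notations

$l$ is a prime different from $p$. Tate twists are omitted.

$g$ is the genus of $X$, $K=k(X)$, and $I_s$ is an inertia group at $s\in X$.

$E,E'$ are the generic fibers of $\pi,\pi'$. A constant $J$-invariant has degree 0.

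$V,V'$ are $H^1(E_{\bar K},\mathbb Q_l)$ and $H^1(E'_{\bar K},\mathbb Q_l)$, viewed as lisse sheaves on a dense open set $j:U\to X$.

$\epsilon=\dim\operatorname{Hom}(V,V')$. For non-isotrivial surfaces, the isogeny theorem gives $\epsilon=1$ if $E$ and $E'$ are isogenous and $\epsilon=0$ otherwise (see [Sch, §3]).

$c_s=4-\dim(V\otimes V')^{I_s}+\operatorname{Swan}_s(V\otimes V')$.

$a_s\in\{0,1,2\}$ is the number of smooth curves among the fibers $Y_s,Y'_s$.

$q(D)$ is half the first Betti number of a smooth projective model of a surface $D$.

$q_s(W)=\sum q(D)$, summed over the irreducible components of the fiber $W_s$.

When $p\neq2,3$, a fiber is *essential* if its type is not $\mathrm I_0$ or $\mathrm I_0^*$. Equivalently, its local monodromy is not scalar. We write $T,T'\subset X$ for the sets of points with essential fibers. The trace of the local monodromy and the number $\alpha_s$ are as follows, where $n\ge0$.

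| type | $\mathrm I_n$ | II | III | IV | $\mathrm I_n^*$ | IV\* | III\* | II\* |
|---|---|---|---|---|---|---|---|---|
| trace | 2 | 1 | 0 | −1 | −2 | −1 | 0 | 1 |
| $\alpha_s$ | 0 | 1/6 | 1/4 | 1/3 | 1/2 | 2/3 | 3/4 | 5/6 |

## 3. The third Betti number of an arbitrary desingularized fiber product

**Proposition 3.1.** *In every characteristic,*
$$h^3(W,\mathbb Q_l)=4g+2h^0(U,V\oplus V')+h^1(X,j_*(V\otimes V'))+2\sum_s\big(q_s(W)-a_s\big),$$
$$h^1(X,j_*(V\otimes V'))=8g-8+2\epsilon+\sum_sc_s .$$
*Moreover $q_s(W)\ge a_s$ for all $s$.*

**Corollary 3.2.** *$h^3(W,\mathbb Q_l)=0$ if and only if $g=0$, each of $\pi,\pi'$ has a singular fiber, $\sum c_s=8-2\epsilon$, and $q_s(W)=a_s$ for all $s$.*

*Proof.* All terms in the first formula are non-negative. On $\mathbb P^1$, a surface without singular fibers has constant $V$. Conversely, suppose $V$ has an invariant vector. Non-isotrivial monodromy is irreducible, so the monodromy group is a finite subgroup of $SL_2$. It is therefore trivial, and there is no singular fiber. ∎

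*Proof of Proposition 3.1.* We use Deligne's weights, defined in general by spreading out. For a variety $Z$ put
$$\chi_3(Z)=\sum_i(-1)^i\dim \operatorname{gr}_3H^i_c(Z,\mathbb Q_l).$$
This is additive and vanishes in dimension at most one. Hence $\chi_3(D)=-2q(D)$ for an irreducible surface $D$. Shrink $U$ so that $W_U=\bar W_U$. Then
$$-h^3(W)=\chi_3(W_U)-2\sum_{s\notin U}q_s(W).$$

Let $\mathcal F^b=\bigwedge^b(V\oplus V')$. Compute $\chi_3(W_U)$ from the Leray spectral sequence and the exact sequences
$$0\to j_!\mathcal F^b\to j_*\mathcal F^b\to\bigoplus_{s\notin U}(\mathcal F^b)^{I_s}\to0 .$$
The group $H^a(X,j_*\mathcal F^b)$ is pure of weight $a+b$, and $(\mathcal F^b)^{I_s}$ has weights at most $b$ [De, 3.2.3, 1.8.1]. Since $\mathcal F^4$ is constant of weight 4, only $b=3$ contributes a local term.

Now $\mathcal F^3\simeq V\oplus V'$, with weights raised by 2. The space $V^{I_s}$ is two-dimensional of weight 1 at a smooth fiber, of weight 0 at a multiplicative fiber, and zero at an additive fiber. Therefore
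$$\chi_3(W_U)=-\sum_{a+b=3}h^a(X,j_*\mathcal F^b)+2\sum_{s\notin U}a_s .$$
The first formula follows from $\mathcal F^2\simeq\mathbb Q_l^2\oplus(V\otimes V')$ and Poincaré duality. The second is the Grothendieck–Ogg–Shafarevich formula.

Finally, if $a_s>0$, then $\bar W$ is smooth along $\bar W_s$, and every component of $\bar W_s$ has irregularity $a_s$. These components persist on $W$. ∎

## 4. Irregular components of the singular fibers

In §§4–8 we assume $p\ne2,3$. Call an unordered pair of Kodaira types *forbidden* if it is one of the following:

- (F1) $\mathrm I_0$ and a reducible fiber;
- (F2) $\mathrm I_0^*$ and one of II, II\*, III, III\*, $\mathrm I_n^*$ with $n\ge2$;
- (F3) one of IV, IV\* and one of II, II\*.

**Proposition 4.1.** *There is a desingularized fiber product with $q_s(W)=a_s$ for all $s$ if and only if no pair $(Y_s,Y'_s)$ is forbidden.*

Let $M$ be the number of points of $X$ at which the traces of $\pi$ and $\pi'$ differ. Let $N$ be the number of points of $T\cup T'$ at which they agree.

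**Theorem 4.2.** *The pair $(\pi,\pi')$ is null if and only if*

*(a) $X\simeq\mathbb P^1$ and each surface has a singular fiber,*

*(b) $N+2M+\epsilon=4$, and*

*(c) no pair $(Y_s,Y'_s)$ is forbidden.*

*In that case $|T\cup T'|\le4$.*

*Proof.* The monodromy is tame of determinant one. If the traces at $s$ differ, there is no common eigenvalue and $c_s=4$. If they agree, then $c_s=2$ for $s\in T\cup T'$ and $c_s=0$ otherwise. Apply Corollary 3.2 and Proposition 4.1. ∎

*Proof of Proposition 4.1.* Where one fiber is smooth, $\bar W$ is smooth and we leave it unchanged. It satisfies $q_s=a_s$ exactly when the other fiber is irreducible, and no modification can lower $q_s$. This accounts for (F1). From now on both fibers at $s$ are singular, so $a_s=0$. Let $t$ be a uniformizer at $s$.

*Step 1: the surfaces.* Let $\tilde Y\to Y$ be the minimal blow-up which makes the fiber a strict normal crossings divisor. For the types $\mathrm I_0^*$; IV, IV\*; III, III\*; II, II\*, the fiber is a star whose center has multiplicity $d=2,3,4,6$ respectively. The gcd of adjacent multiplicities is constant along each arm. Its values on the arms are respectively
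$$(1,1,1,1),\quad(1,1,1),\quad(1,1,2),\quad(1,2,3).$$
For $\mathrm I_n$ this gcd is always 1. For $\mathrm I_n^*$ it is 2 at $n$ nodes and 1 at the others.

Let $D\simeq\mathbb P^1$ be a component of multiplicity $m$, with generic local equation $x$. Put $u_D=(t/x^m)|_D$. Modulo $m$, the divisor of $u_D$ consists of the nodes on $D$, weighted by the adjacent multiplicities. For $e\mid m$, let $C_{D,e}$ be the smooth, possibly disconnected, curve $w^e=u_D$.

Counting branch points shows that $C_{D,e}$ has only rational components unless $D$ is the center of a star and $e=d$. In that case it is an elliptic curve. Its proper quotients by subgroups of $\mu_d$ are rational, so $\mu_d$ acts on its $H^1$ by faithful characters.

The map $\tilde Y\to X$ is log smooth near $s$. This is clear at points where some multiplicity is prime to $p$. The only other case is $p=5$ and the component $D$ of multiplicity 5 in II\*. There $du_D/u_D$ is a non-zero logarithmic form with two poles, so it has no zeros.

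*Step 2: existence.* The normalization $Z$ of $\tilde Y\times_X\tilde Y'$ is the saturated logarithmic fiber product, so it is toroidal near $s$. It has a projective toroidal resolution which subdivides no regular cone [KKMS, Ch. I–II], [Ka, §10]. Each exceptional divisor is birational to the product of a projective space and a stratum along which $Z$ is singular. It thus suffices to examine the strata.

Over $D\times D'$ the equation is $ux^m=u'x'^{m'}$. With $e=\gcd(m,m')$, the function $w=x'^{m'/e}/x^{m/e}$ satisfies $w^e=u/u'$. So the surface strata are birational to the components of $w^e=u_D/u_{D'}$. If $e=p=5$, this surface is rational, since $u_D$ is a coordinate on $D$ up to fifth powers. Otherwise it is birational to $(C_{D,e}\times C_{D',e})/\mu_e$.

By the Künneth formula and Step 1, a component can be irregular only in the following situation, up to exchanging the factors. The curve $D$ is a center of multiplicity $d=e$, and $C_{D',d}$ splits completely. Splitting means that $d$ divides the multiplicities of $D'$ and of all its neighbors.

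In the same way, the curve strata over $D\times(D'_1\cap D'_2)$ are birational to the components of $C_{D,e}$, with $e=\gcd(m,m'_1,m'_2)$.

In both cases an irregular stratum requires a center whose multiplicity divides two adjacent multiplicities in the other fiber. By Step 1 this happens only for (F2), (F3) and $(\mathrm I_0^*,\mathrm I_1^*)$. For the last pair no surface stratum is irregular. The single elliptic curve stratum has local equation $wx=x'_1x'_2$, so $Z$ is smooth along it. Hence $q_s=0$ for every pair which is not forbidden.

*Step 3: non-existence.* Put $d=2$ in case (F2) and $d=3$ in case (F3). If the first fiber is $\mathrm I_0^*$ or IV\*, let $D$ be its center. If the second fiber is starred, it has a component $D'$ of multiplicity $d$ all of whose neighbors have multiplicity divisible by $d$. Then $u_{D'}$ is a $d$-th power. We exhibit an irregular component on every $W$.

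If both fibers are starred, the normalization of $\bar W$ contains a divisor birational to $C_{D,d}\times D'$.

Suppose exactly one is starred. Then $\bar W$ is singular along the product of $D$, or $D'$, with the singular point of the other fiber. At the generic point of this curve it is the following surface singularity over $k(D)$, or $k(D')$.

| pair | equation |
|---|---|
| $\mathrm I_0^*$, II | $y^2+z^3=u_Dx^2$ |
| $\mathrm I_0^*$, III | $y^2+z^4=u_Dx^2$ |
| IV\*, II | $y^2+z^3=u_Dx^3$ |
| IV, II\* | $y^3+z^3=x^3$ |

The first three have types $A_2,A_3,D_4$. The ends of the Dynkin diagram are conjugate, with field of constants $k(C_{D,d})$, so they give a divisor dominating $C_{D,d}$. In the fourth, the exceptional curve is the Fermat cubic. Every resolution dominates the minimal resolution of the surface singularity, so $q_s>0$.

There remains (IV, II), where $\bar W$ has the isolated singularity $y^2=z^3+v^3+w^3$. Blow up the point, and then the resulting elliptic curve of $A_1$ singularities. This gives a resolution whose exceptional divisors are a plane of discrepancy 2 and an elliptic ruled surface $G$ of discrepancy 1. In particular the singularity is terminal.

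Moreover, $\bar W$ is locally factorial along $\bar W_s$ (compare [BC, §2]). Indeed, the traces differ, so $\operatorname{Hom}(E,E')=0$ and $\operatorname{Pic}(E\times E')$ is generated by pullbacks from the factors. The components of $\bar W_s$ are also pullbacks, because a fiber of type II is integral. Hence, near this fiber, the exceptional locus of any $W\to\bar W$ is a union of divisors, all of positive discrepancy.

If $G$ were not a divisor on $W$, it would have discrepancy at least 1 over $W$, and its center would lie in one of these divisors. Its discrepancy over $\bar W$ would then be at least 2. So $G$ appears on $W$. ∎

## 5. Elliptic surfaces over $\mathbb P^1$ with at most four essential fibers

From now on $X=\mathbb P^1$.

**Lemma 5.1.** *(i) Every non-isotrivial $E$ is an iterated Frobenius pullback of a curve with separable $J$-invariant, which has the same sheaf $V$.*

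*(ii) Two isogenous non-isotrivial curves with separable $J$-invariants are related by an isogeny of degree prime to $p$.*

*Proof.* (i) If $J=J_0^p$, then $E$ is a quadratic twist of $E_0^{(p)}$ for a curve $E_0$ with invariant $J_0$. Quadratic twisting commutes with Frobenius pullback. Now iterate.

(ii) A curve with an étale subgroup of order $p$ is the Frobenius pullback of its quotient, so its $J$-invariant is inseparable. Thus if $p$ divides the degree of an isogeny between our curves, both it and its dual are inseparable. The curves are ordinary, so the kernel contains the whole $p$-torsion, and the isogeny is divisible by $p$. ∎

Let $J$ be non-constant of degree $\delta$. Its essential points are its poles, the zeros of order prime to 3, and the zeros of $J-1728$ of odd order. Give each the *type* $\mathrm I_n$, II, IV or III of the unstarred twist of its fiber. Let $\ell_s$ be a linear form vanishing at $s$, and put
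$$\Delta=\prod_{\mathrm I_n}\ell_s^n,\qquad P=\prod_{\mathrm{II}}\ell_s\prod_{\mathrm{IV}}\ell_s^2,\qquad Q=\prod_{\mathrm{III}}\ell_s,\qquad\Phi=P^2Q^3\Delta .$$
There are binary forms $A,B$ with
$$J=1728\,PA^3/\Delta,\qquad PA^3-QB^2=\Delta. \tag{5.1}$$
Let $H$ be the product of the $\ell_s$ over the starred fibers. The surface has the minimal equation
$$y^2=x^3-3H^2PQA\,x+2H^3PQ^2B. \tag{5.2}$$
Define $r$ by $6r=\deg\Phi=\delta+2\deg P+3\deg Q$. Then
$$\deg A+\deg B=\delta-r,\qquad 2\chi(\mathcal O_Y)=r+\deg H. \tag{5.3}$$
In particular $r$ is a positive integer.

**Lemma 5.2.** *If $J$ is separable, then $r\le|T|-2$. If equality holds, $J$ is tamely ramified and is unramified outside $0,1728,\infty$.*

*Proof.* By (5.3), the three fibers over $0,1728,\infty$ contain at most $|T|+\delta-r$ points. By the Hurwitz formula they contain at least $\delta+2$ points, with equality only under the stated conditions. ∎

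So a separable $J$ with $|T|\le4$ is either *flexible*, meaning $r=1$, or *rigid*, meaning $r=2$ and $|T|=4$.

In characteristic zero these maps were classified by Herfurtner [He]; see also [MR, §2 and Table 1]. The flexible ones are seven maps with $|T|=3$ and five one-parameter families with $|T|=4$. The rigid ones have the 38 configurations in Table 5.1. Each configuration determines $J$ up to an automorphism of $\mathbb P^1$, except 7a, which gives two conjugate maps. Herfurtner's equations show that each map, together with its four essential points, is defined over a field of degree at most 2 over $\mathbb Q$.

For ordered points $s_1,\dots,s_4$, let $\lambda$ be the value $s_3/s_4$ in a coordinate with $s_1=0$ and $s_2=\infty$. Put $\mu=\lambda+\lambda^{-1}$. The table lists the types in the form $s_1s_2\,;s_3s_4$ and gives $\lambda$ up to inversion, or $\mu$.

**Table 5.1. The rigid $J$-invariants in characteristic zero**

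| row | types | cross ratio |
|---|---|---|
| 1a | I₃ I₃ ; I₃ I₃ and I₉ I₁ ; I₁ I₁ | μ = 1 |
| 1b | I₄ I₄ ; I₂ I₂ and I₈ I₂ ; I₁ I₁ | λ = −1 |
| 1c | I₅ I₅ ; I₁ I₁ | μ = −123 |
| 1d | I₆ I₃ ; I₂ I₁ | λ = −8 |
| 2a | II I₈ ; I₁ I₁ | μ = 34/81 |
| 2b | II I₇ ; I₁ I₂ | λ = 81/32 |
| 2c | II I₁ ; I₅ I₄ | λ = −80 |
| 2d | II I₂ ; I₃ I₅ | λ = −27/5 |
| 3a | III I₇ ; I₁ I₁ | μ = −87/128 |
| 3b | III I₆ ; I₁ I₂ and III I₃ ; I₂ I₄ | λ = 4 |
| 3c | III I₁ ; I₅ I₃ | λ = −125/3 |
| 4a | IV I₆ ; I₁ I₁ and IV I₂ ; I₃ I₃ | λ = −1 |
| 4b | IV I₅ ; I₁ I₂ | λ = 27/2 |
| 5a | I₁ I₇ ; II II | μ = 71/49 |
| 5b | I₂ I₆ ; II II and I₂ I₂ ; IV IV | λ = −1 |
| 5c | I₄ I₄ ; II II | μ = −52 |
| 6a | I₁ I₅ ; II IV | λ = 25/16 |
| 6b | I₂ I₄ ; II IV | λ = −8 |
| 7a | I₁ I₆ ; II III | 16λ² − 36λ + 27 = 0 |
| 7b | I₂ I₅ ; II III | λ = −125/64 |
| 7c | I₃ I₄ ; II III | λ = −27 |
| 7d | I₁ I₄ ; IV III | λ = 32/27 |
| 7e | I₂ I₃ ; IV III | λ = −4 |
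| 8a | I₁ I₅ ; III III | μ = 234/125 |
| 8b | I₂ I₄ ; III III | λ = −1 |
| 8c | I₃ I₃ ; III III | μ = −14 |
| 9a | I₅ III ; II II | μ = −7/64 |
| 9b | I₃ III ; II IV | λ = 4 |
| 10a | I₄ II ; III III | μ = 46/27 |
| 10b | I₂ IV ; III III | λ = −1 |
| 11 | I₆ II ; II II | μ = 1 |
| 12 | I₄ IV ; II II | λ = −1 |
| 13 | I₃ III ; III III | μ = 1 |

The number in a row label is its *family*. Two rigid maps belong to the same family when they take the same four values at their essential points and, if no III is present, have the same parity of the number of IV's.

## 6. Existence and non-existence of liftings

Let $p\ge5$, and let $R$ and $\mathcal S$ be as in §1. We freely replace $R$ by a finite extension.

We use Grothendieck's specialization theorem [Gr, XIII], which holds for every $p$. Restriction identifies the finite étale covers of $\mathbb P^1_R-\mathcal S$ with the tame covers of its closed fiber. The normalization of $\mathbb P^1_R$ in such a cover is smooth over $R$, with the same ramification on both fibers. Consequently, a lisse sheaf on $\mathbb P^1_R-\mathcal S$ has the same local and global monodromy on the two geometric fibers.

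By Lemma 5.2, a rigid $J$ over $k$ therefore has a unique lifting which is étale outside $0,1728,\infty$. It has the same types, so it appears in Table 5.1. We call it the *canonical lifting*. After ordering $T$, let $\lambda(J)$ be the cross ratio of its essential points. This lies in the ring of Witt vectors of $k$.

The next two lemmas use the auxiliary curve $y^2=x^3-\Phi$, which is Shioda's Shafarevich partner [Sh].

**Lemma 6.1.** *Let $\tilde J$ be a non-constant rational function over the fraction field of $R$. Suppose it has four essential points, with distinct reductions. Then $\tilde J$ extends to a finite endomorphism of $\mathbb P^1_R$. Its reduction is separable and has the same types. If $\tilde J$ or its reduction is rigid, then both are, and $\tilde J$ is the canonical lifting.*

*Proof.* Choose the $\ell_s$ primitive over $R$. The normalization $\mathcal C$ of the cover $w^6=\Phi$ of $\mathbb P^1_R$ is smooth over $R$. By (5.1),
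$$(x,y)=(PQA/w^2,\ PQ^2B/w^3)$$
maps its generic fiber to the elliptic curve $y^2=x^3-1$. That curve has good reduction, so the map extends to $\mathcal C$ by the Néron property. Thus $\tilde J=1728x^3$ is a morphism on $\mathcal C$, and hence on $\mathcal C/\mu_6=\mathbb P^1_R$.

It has the same degree $\delta$ on both fibers, so it is finite and flat. The divisors over $0,1728,\infty$ specialize. Since the essential points remain distinct, the types are preserved.

Suppose the reduction is $J_0^p$. Then $J_0$ has four essential points, so $\deg J_0\ge2$ and $\delta\ge10$. By Lemma 5.2 in characteristic zero, $\delta+2\deg P+3\deg Q\le12$. So at least three essential points are poles. Their orders are divisible by $p$, which gives $\delta\ge15$, a contradiction.

Finally, $r$ is the same on both fibers. If $r=2$, then $\tilde J$ is étale outside $0,1728,\infty$ on both fibers, so it is the canonical lifting. ∎

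Hence the rigid maps over $k$ are exactly the reductions of the entries of Table 5.1 at places where $\lambda\not\equiv0,1,\infty$.

**Lemma 6.2.** *Suppose $\pi$ is isotrivial or has flexible $J$-invariant. Choose any liftings to $R$ of the points with singular fibers. Then $\pi$ lifts to a surface with the same Kodaira types at the chosen points and no other singular fiber.*

*Proof.* An isotrivial surface has an equation
$$y^2=x^3+aH^2x+bH^3,\qquad y^2=x^3+Fx,\qquad\text{or}\qquad y^2=x^3+F .$$
Lift the constants and the linear factors.

In the flexible case, lift $P,Q,\Delta,H$ as prescribed. By (5.3), the identity $PA^3-QB^2=\Delta$ is a system of $\delta+1$ equations in the $\delta+1$ coefficients of $A$ and $B$.

It has finitely many solutions over $k$. Indeed, each solution gives a point $(PQA,PQ^2B)$ on $y^2=x^3-\Phi$. This curve is non-constant, since $\Phi$ is a sextic with at least three distinct roots. By the Lang–Néron theorem it has countably many points over $k_1(t)$ for any algebraically closed $k_1\supset k$. Taking $k_1$ uncountable excludes a curve of solutions.

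The complete local ring of the system over $R$ at our solution is thus finite over $R$. It has dimension at least one, by the count of equations. So the solution lifts to a finite extension of $R$. Now use (5.2). ∎

**Proposition 6.3.** *Suppose that each of $J,J'$ is constant or separable, and that $|T\cup T'|\le4$. If both are rigid, give $T=T'$ one ordering.*

*(i) If at most one is rigid, or if $\lambda(J)=\lambda(J')$, then the pair itself lifts, with the same Kodaira types and the same $\epsilon$.*

*(ii) If both are rigid and $\lambda(J)\neq\lambda(J')$, then the pair is not liftable, and $E,E'$ are not isogenous.*

*Proof.* (i) Take the canonical lifting of any rigid factor. Lift the remaining points with singular fibers arbitrarily. Then apply (5.2) and Lemma 6.2.

(ii) Let $\mathcal E$ be an elliptic curve over $\mathbb P^1_R-\mathcal S$ whose reduction $E_1$ is isogenous to $E$. We claim that the four sections of $\mathcal S$ through $T$ have cross ratio $\lambda(J)$.

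Local monodromy is preserved, so these sections are the essential points of the generic fiber. By Lemma 6.1, $E_1$ has separable $J$-invariant. By Lemma 5.1(ii), there is an isogeny $E_1\to E$ of degree prime to $p$. By the specialization theorem its kernel extends to an étale subgroup of $\mathcal E$. The quotient is a lifting of $E$ with the same essential points. By Lemma 6.1 its $J$-invariant is the canonical lifting of $J$. This proves the claim.

A lifting of the pair would now give $\lambda(J)=\lambda(J')$. So would an isogeny from $E$ to $E'$, by the claim applied to the canonical lifting of $E'$. ∎

## 7. Classification of sporadic pairs

For non-constant $J$, write $J=J_0^{p^n}$ with $J_0$ separable.

**Theorem 7.1.** *Let $p\ge5$. The pair $(\pi,\pi')$ is sporadic if and only if both surfaces are non-isotrivial, $J_0$ and $J_0'$ are rigid, $T=T'$, the traces agree at every point of $X$, and $\lambda(J_0)\ne\lambda(J'_0)$.*

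*Proof.* A null pair has $|T\cup T'|\le4$. Remove Frobenius pullbacks by Lemma 5.1(i). If the pair is not liftable, Proposition 6.3(i) shows that both maps are rigid, with $T=T'$ and $\lambda(J_0)\ne\lambda(J_0')$. Then $N+M\ge4$, so Theorem 4.2(b) forces $M=0$.

Conversely, under the stated conditions Proposition 6.3(ii) shows that the pair is not liftable and that $\epsilon=0$. Also $N=4$ and $M=0$. No forbidden pair occurs, because $T=T'$ and the traces agree. So the pair is null. ∎

Suppose rigid maps $J_0,J_0'$ have $T=T'$. We determine when they admit twists with equal traces. They must take the same value at each point of $T$. A star changes the sign of the trace, and by (5.3) each surface has an even number of stars. So the number of points of type II for one map and type IV for the other must be even, unless a point of type III is available to carry an extra star. These conditions are also sufficient. They say that the maps lie in one family and that their essential points are matched according to their values.

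For each row of Table 5.1, consider the cross ratios obtained from the orderings which keep the sequence of values of $J$ fixed within its family. In families 1–4 and 11–13 these form the full orbit
$$\lambda^{\pm1},\quad(1-\lambda)^{\pm1},\quad(1-\lambda^{-1})^{\pm1}.$$
In families 5–10 they are $\lambda^{\pm1}$, with both roots allowed in row 7a.

By Theorem 7.1 and Lemma 6.1, sporadic pairs arise exactly from congruences
$$\lambda\equiv\lambda'\not\equiv0,1,\infty,\qquad\lambda\ne\lambda', \tag{7.1}$$
between cross ratios of one family, at a place above $p$.

**Table 7.1. All solutions of (7.1) with $p\ge5$**

In family 2, for example, "ac" denotes the rows 2a and 2c. Pairs of rows which are not listed have no solution.

| family | rows and characteristics |
|---|---|
| 1 | ac: 31. ad: 73. bc: 11, 251. bd: 5, 7, 17. cc: 11, 31, 251. cd: 29, 41, 919, 9001. dd: 5, 7, 17, 73. |
| 2 | aa: 7, 47, 337. bb: 5, 13, 17, 113, 4993. cc: 7, 23, 41, 79, 6481. dd: 7, 11, 37, 59, 127. |
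| 2 | ab: 11, 19, 73, 89, 107, 281. ac: 7, 11, 17, 19, 521201. ad: 19, 43, 67, 97, 1187. |
| 2 | bc: 11, 19, 31, 37, 139, 4001, 6529. bd: 19, 47, 619, 1163, 2347. cd: 13, 19, 137, 199, 373, 431. |
| 3 | aa: 5, 11, 13, 37, 43. bb: 5, 7, 13. cc: 7, 11, 23, 61, 131, 2287. |
| 3 | ab: 631, 1019, 1061. ac: 11, 67, 71, 151, 757, 2671. bc: 29, 31, 43, 137, 503, 509. |
| 4 | ab: 13, 23, 29. bb: 7, 13, 23, 29, 97. |
| 5 | aa, ab: 13. bc, cc: 5. ac: 97. |
| 6 | aa: 41. ab: 17. bb: 7. |
| 7 | aa: 11, 79. bb: 61. cc: 13. dd: 59. de: 7, 31. |
| 7 | ab: 13, 5791, 8521. ac: 67, 2953. bc: 11, 43, 229. |
| 7 | ad: 7, 19, 709. ae: 7, 37, 61. bd: 11, 17, 29, 179. be: 109, 131. cd: 11, 761. ce: 23, 107. |
| 8 | aa, ab: 11. ac: 31. |
| 9 | aa: 11. ab: 31. bb: 5. |
| 10 | aa, ab: 5. |

**Justification of Table 7.1.** The congruence $\lambda\equiv\lambda'^{\pm1}$ is equivalent to $\mu\equiv\mu'$. Throughout we discard 2, 3 and the places where $\lambda\equiv0,1,\infty$.

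Consider first a single row other than 7a. In the families with full orbits, two distinct cross ratios collide exactly when the orbit becomes harmonic or equianharmonic without being so in characteristic zero. So one factors the numerators of $\mu+2$, $\mu-5/2$ and $\mu-1$. Rows with $\lambda=-1$ or $\mu=1$ give nothing. In families 5–10 only $\mu+2$ is needed. For row 2a the three numerators are $196$, $-337$ and $-47$.

For two different rows, fix $\mu$ in one and subtract the at most three values of $\mu'$ in the other. The rows can be chosen so that all these numbers are rational, except in two situations.

- For 1a against 1c, use $\mu=1$, which is the only value in row 1a. The difference from $-123$ is $124$.
- Row 7a is treated below.

For example, rows 2a and 2c give
$$\frac{34}{81}+\frac{6401}{80}=\frac{521201}{6480},\qquad \frac{6562}{81}-\frac{34}{81}=\frac{2^7\cdot17}{27},\qquad\frac{12961}{6480}-\frac{34}{81}=\frac{7^2\cdot11\cdot19}{6480}.$$

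For row 7a, evaluate $16u^2-36uv+27v^2$ at $u/v=\lambda'^{\pm1}$. Up to powers of 2 and 3, the values are as follows.

| row | values |
|---|---|
| 7b | $7\cdot5791$ and $7\cdot13\cdot8521$ |
| 7c | $7\cdot67$ and $7\cdot2953$ |
| 7d | $7\cdot709$ and $19$ |
| 7e | $7\cdot61$ and $37$ |

Modulo 7 the roots of the quadratic are 1 and 3. The prime 7 is discarded for 7b and 7c, where $\lambda'\equiv1$, and kept for 7d and 7e. Within row 7a, the congruence $\lambda\equiv-1$ gives 79 and $\lambda\bar\lambda\equiv1$ gives 11. The congruence $\lambda\equiv\bar\lambda$ gives no prime $p\geq5$.

Family 1 agrees with [Sch, Table 7.1]. The primes of family 2 are those found in [CS, §4].

## 8. The Hodge number $h^{3,0}$

**Proposition 8.1.** *Suppose $p\ne2,3$ and $X=\mathbb P^1$. Every desingularized fiber product has*
$$h^{3,0}(W)=\max\Big\{0,\ \chi(\mathcal O_Y)+\chi(\mathcal O_{Y'})-1-\sum_s\lfloor\alpha_s+\alpha'_s\rfloor\Big\}.$$

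*Proof.* The number $h^{3,0}$ is a birational invariant. So we may use the toroidal resolution $f:W\to X$ of §4, which exists for every pair. Let $\omega,\omega'$ be local generators at $s$ of $\mathcal L=\pi_*\omega_{Y/X}$ and $\mathcal L'=\pi'_*\omega_{Y'/X}$. We claim that $t^c\,dt\wedge\omega\wedge\omega'$ is regular along $W_s$ exactly when $c\ge\lfloor\alpha_s+\alpha'_s\rfloor$.

If one fiber is smooth, then $W=\bar W$ near $s$, and $dt\wedge\omega\wedge\omega'$ generates the canonical sheaf. This proves the claim in that case.

Otherwise, note that $1-\alpha_s$ is the log canonical threshold of $Y_s$. So, as a relative logarithmic form on $\tilde Y$, $\omega$ has divisor at least $-\alpha_s\tilde Y_s$, with equality along some component $D$. The same holds for $\omega'$ and some $D'$.

The relative logarithmic canonical sheaf of $W$ is the tensor product of the pullbacks of those of $\tilde Y$ and $\tilde Y'$. Hence $t^c\,dt\wedge\omega\wedge\omega'$ has logarithmic divisor at least $(c+1-\alpha_s-\alpha'_s)W_s$, with equality along the components dominating $D\times D'$. A top-degree form is regular exactly when its logarithmic order along every component is positive. The claim follows.

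Thus
$$f_*\omega_W\simeq\omega_X\otimes\mathcal L\otimes\mathcal L'\Big(-\sum_s\lfloor\alpha_s+\alpha'_s\rfloor s\Big).$$
Since $\deg\mathcal L=\chi(\mathcal O_Y)$, the formula follows. ∎

## 9. Characteristics two and three

Schoen announced in [Sch, §14] that non-semi-stable fiber products yield a one-dimensional family with $h^3=0$. We give explicit families in both small characteristics. Put
$$G=u+u^{-1}+v+v^{-1}\quad(p=2),\qquad G=u+v+(uv)^{-1}\quad(p=3).$$
For $c\in k^*$, let $\pi_c$ be the rational elliptic surface defined by the pencil $cG=t$.

These pencils are the reductions of Beauville's families of levels 8 and 9. The torus is the complement of some sections and of the fiber at infinity, which has type $\mathrm I_8$, respectively $\mathrm I_9$. The only critical point of $G$ is $(1,1)$. So the only other singular fiber is at $t=0$. It has type III, respectively II. The $J$-invariant of $\pi_1$ is a constant times $t^8$, respectively $t^9$.

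**Proposition 9.1.** *For $c\ne0,1$, the pair $(\pi_1,\pi_c)$ is sporadic and has $h^{3,0}=1$. These pairs fall into infinitely many classes under isomorphism and simultaneous twisting.*

*Proof.* The discriminant has order 4, respectively 3, at $t=0$. By Ogg's formula, $V$ and $V'$ have Swan conductor 1 there. Wild ramification excludes liftability, by the specialization theorem.

Both breaks of $V$ and of $V'$ equal $1/2$, so the breaks of $V\otimes V'$ are at most $1/2$. Thus $c_0\le6$. If $\epsilon=1$, there is an invariant line, so $c_0\le3+3/2$ and hence $c_0\le4$. Since $c_\infty=2$, Proposition 3.1 gives $h^1(X,j_*(V\otimes V'))=0$ in either case.

It remains to resolve $\bar W$ with rational fiber components. Over $\infty$, blow up the nodes. Over $0$ there is one singular point.

Call an isolated hypersurface double point *simple* if its projectivized tangent cone has a smooth conic as a plane section. Blowing up such a point introduces a quadric and leaves at most one singular point on it, again simple. The next tangent cone has its vertex, if any, away from the exceptional hyperplane. So an infinite sequence of these blow-ups would define a formal arc in the singular locus. Hence simple points are resolved by finitely many quadrics, and it suffices to reduce to this case.

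Let $p=2$ and $c=\gamma^2$. With $u=1+x$ and $v=u+a$,
$$G=a\,(a+x^2+ax+a^2+\cdots),$$
where the omitted terms have order at least 3. Use coordinates $z,b$ in the same way on the second factor. Blow up the fiber component $a=b=0$, which replaces the singular point by a line. In the chart $a=mb$ the equation is
$$(m^2+c)b+mx^2+m^2bx+m^3b^2+c(z^2+bz+b^2)+\cdots=0 .$$
The only singular point on the line is $m=\gamma$. There the quadratic part is
$$\gamma x^2+cz^2+cb(x+z)+(\gamma^3+c)b^2 .$$
This conic is smooth because $\gamma+c\ne0$. So the point is simple.

Let $p=3$ and $c=\gamma^3$. With $u,v=1+x\pm w$ we have $G=w^2\cdot(\text{unit})-x^3/(1+x)^2$. Let $z$ be the coordinate corresponding to $x$ on the second factor, and put $y=x-\gamma z$. The singularity is formally
$$w_1w_2=y^3+(\gamma^4-\gamma^3)z^4+y\,O(3)+O(5),$$
where $O(n)$ denotes terms of order at least $n$ in $y,z$. Blowing up the origin introduces two planes and leaves one singular point. Its quadratic part is $w_1w_2-(\gamma^4-\gamma^3)z^2$, so it is simple.

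Thus $q_0=q_\infty=0$, and the pair is null by Corollary 3.2. The dualizing sheaf of $\bar W$ is trivial, and our modifications have non-negative discrepancies. So $h^{3,0}=1$. Finally, the constant $J/J'$, which is $c^8$ or $c^9$, is an invariant of the pair. ∎

## 10. Proof of Theorem 1.1

For $p\ge5$, part (i) follows from Theorem 7.1 and Table 7.1, whose primes are the elements of $\mathcal P-\{2,3\}$. For $p=2,3$ it follows from Proposition 9.1.

The first assertion of (ii) is contained in §7. Outside $T$, the fibers of type $\mathrm I_0^*$ of the two factors coincide. A simultaneous twist, ramified at these points and possibly at one point of $T$, removes them. Now normalize three points of $T$ to $0,1,\infty$. By §5 and Lemma 6.1, the fourth point and both $J$-invariants are defined over $\mathbb F_{p^2}$. Each surface is determined by its $J$-invariant and its starred fibers, so it is defined over $\mathbb F_{p^2}$ too.

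Part (iii) follows from Proposition 8.1 and the formula $\chi(\mathcal O_Y)=\deg J/12+\sum\alpha_s$.

By (iii), a bound on $h^{3,0}$ bounds both Frobenius exponents. Table 7.1 is finite, and there are finitely many ways to place stars on $T$. This proves (iv) for $p\ge5$. The rest of (iv) is Proposition 9.1. ∎

**Remark 10.1.** Only conditions (a) and (b) of Theorem 4.2 were used to bound the characteristic. For $p\ne 2,3$ they hold for any smooth projective threefold with $h^3=0$ which is fibered over $X$ with generic fiber a torsor under an abelian surface isogenous to $E\times E'$. The formula of Proposition 3.1 is unchanged, and $q_s\ge a_s$ follows from the local invariant cycle theorem [De, 3.6.1]. So for such a threefold too, either $(E,E')$ is liftable or $p\in\mathcal P$.

## 11. Fiber products of rational elliptic surfaces

For rational surfaces, which are the source of Calabi–Yau examples, the result can be stated without reference to lifting.

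**Corollary 11.1.** *Two rational elliptic surfaces over $k$ with a desingularized fiber product satisfying $h^3=0$ and $h^{3,0}\neq0$ exist if and only if*
$$p\in\mathcal P-\{109,179,709,761\}.$$

*Proof.* For $p=2,3$ use Proposition 9.1. Every other prime in the stated set occurs in families 1–3, or for a pair of rows among 7a, 7b, 7c. For these entries the unstarred surfaces are rational and have the same additive fibers. They form a null pair, with $h^{3,0}=1$ by Proposition 8.1.

Conversely, Hodge theory excludes $p=0$, and all primes up to 11 are in the set. So let $p\ge13$. Since $\deg J,\deg J'\le12$, both maps are constant or separable.

If Proposition 6.3(i) applied, we would obtain a pair in characteristic zero with the same Kodaira types and the same $\epsilon$. By Theorem 4.2 and Proposition 8.1 it would be null with $h^{3,0}\neq0$, which is impossible. So the pair is sporadic.

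By (5.3) neither surface has a starred fiber. The traces agree, so the additive fibers have equal types. The primes 109, 179, 709 and 761 occur in Table 7.1 only for pairs of rows which match II with IV, so they are excluded. ∎

In particular, 521201 is the largest characteristic in which a desingularized fiber product of rational elliptic surfaces, with any singular fibers, can have $h^3=0$ and a non-zero regular 3-form.

**Open question 11.2.** Which pairs of wildly ramified fibers admit a resolution with $q_s=0$? An answer is needed to extend Theorem 4.2 to characteristics 2 and 3.
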